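# A short proof of the invertible low-divergence coding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulte, Amjad, Wiegart and Kramer showed that two greedy partitions of the typical set yield zero-error encoders whose output is exponentially close to an i.i.d. target in informational divergence. The information rate can be arbitrarily close to the entropy, and the rate of random bits can be arbitrarily small. We give a short, self-contained proof with the same partitions, rates and exponent. The encoder lays out each bin as a row of intervals and reads it at equally spaced points. Counting the points in one interval bounds the output probability of every string. The proof works for any order of insertion and bounds the max-divergence.

## 1. The theorem

Let $Q$ be a probability mass function (pmf) on a finite alphabet $\mathcal A$. We discard letters of probability zero and exclude the trivial case $|\mathcal A|=1$. Write
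$$q=Q^n,\qquad H=H(Q),\qquad \mu=\min_i Q(i).$$
Logarithms are to base 2, and $D(P\|q)=\sum_x P(x)\log\frac{P(x)}{q(x)}$.

**Encoders.** An encoder with $K$ messages and $B$ random bits is a map
$$f:\{1,\dots,K\}\times\{0,\dots,M-1\}\to\mathcal A^n,\qquad M=2^B.$$
It is *invertible* if $f(w,u)$ determines the message $w$. Its *output law* $P$ is the law of $f(W,U)$ for independent uniform $W$ and $U$. Its rates are $R_{\rm info}=(\log K)/n$ and $R_{\rm rng}=B/n$.

**Typical set.** Let $N_i(x)$ count the occurrences of the letter $i$ in $x$, and put
$$T_\epsilon=\{x\in\mathcal A^n:\ |N_i(x)-nQ(i)|\le \epsilon nQ(i)\text{ for all } i\}.$$

**Greedy partitions.** Start with empty bins $S_1,\dots,S_K$. Insert the elements of a set $S$ one at a time, each into a bin whose current *load* $q(S_w)$ is smallest. We call the result a *greedy partition* of $S$, whatever the order of insertion and the rule for ties. The most-likely-first (MLF) and least-likely-first (LLF) algorithms of [1] insert in decreasing and increasing order of $q(x)$, respectively.

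The main theorem of [1], its Theorem 2, says that MLF and LLF on $T_\epsilon$ give invertible encoders with $R_{\rm info}\to H$, $R_{\rm rng}\to0$ and exponentially decaying divergence. We prove the following explicit and stronger form.

**Theorem 1.** *Let $\epsilon,\gamma>0$ satisfy $R:=(1-\epsilon)H-\gamma\ge0$. Put*
$$K=\lceil 2^{nR}\rceil,\qquad B=\lceil 2n(\epsilon H+\gamma)\rceil,\qquad \delta=2|\mathcal A|\,e^{-2n\mu^2\epsilon^2}+3\cdot2^{-n\gamma},$$
*and let $n$ be large enough that $\delta\le\frac12$. For every greedy partition $S_1,\dots,S_K$ of $T_\epsilon$ there is an encoder with $B$ random bits such that $f(w,u)\in S_w$ for all $w,u$, and*
$$P(x)\le(1+2\delta)\,q(x)\qquad\text{for all }x\in\mathcal A^n. \tag{1}$$
*In particular, the encoder is invertible and $D(P\|q)\le3\delta$.*

Up to rounding, these are the rates chosen in [1, Appendix C]. The bound $3\delta$ agrees with the bound obtained there up to a constant factor. There are two ways to pass to the limit, and Theorem 1 gives both.

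* **Fixed parameters.** For small fixed $\epsilon$ and $\gamma$, the limiting rates are as close to $H$ and $0$ as desired, and the divergence decays exponentially in $n$.
* **Vanishing parameters.** Given any $g(n)\to\infty$ with $g(n)=o(n)$, take $\epsilon=\gamma=\mu^{-1}\sqrt{g(n)/n}$. Then $R_{\rm info}\to H$, $R_{\rm rng}\to0$ and $D(P\|q)=O(e^{-2g(n)})$.

One might read the wording of [1] as promising a fixed positive exponent while the rates converge exactly to $H$ and $0$. Section 4.2 shows that no encoder can do this when $Q$ is non-uniform. The two statements above are therefore the full strength of the theorem.

## 2. Previous work and what is new

The only earlier proof I know is that of [1]. My numbering and comparisons refer to its arXiv version. The later papers of Kramer [3] and of Diedolo and Kramer [4] extend the results of [1] on one-to-one encoders, whose divergence grows like $\frac12\log n$. They do not reprove this theorem.

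Besides the standard estimates for $T_\epsilon$, the proof in [1] has four parts.

1. A chain rule splits $D(P\|q)$ into a term for the bin loads and a term for sampling inside each bin.
2. Two inductions, one for MLF and one for LLF, each with two cases, bound the spread of the loads (Lemmas 14 and 15).
3. Each conditional law $q(\cdot\mid S_w)$ is approximated by the optimal quantizer of Böcherer and Geiger. Its error bound is imported from [2, Proposition 4].
4. To apply that bound, the cardinality, the smallest conditional probability and the load of each bin are estimated.

**What is new** is a proof that replaces these four parts with one pointwise inequality, Lemma 2 below. It compares $P$ with $q$ string by string, so parts 1 and 4 disappear. Part 2 becomes a single observation, and part 3 becomes a count of grid points in an interval. No lemma of [1] or [2] is used, and the estimates for $T_\epsilon$ are proved as well.

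The conclusion is also stronger in two ways. The strings need not be sorted. Moreover, (1) bounds the max-divergence $\log\max_x P(x)/q(x)$, and hence the Rényi divergence of every order.

The ingredients are classical.

* The observation on loads is the usual argument for Graham's list scheduling [5].
* Grouping unlikely strings into nearly equiprobable bins is the method of intrinsic randomness [6].
* Reading a row of intervals at a uniform point is inverse-transform sampling, as in the interval algorithm [7].
* Pointwise rounding bounds for non-invertible resolution codes appear in [2] and [8].
* Max-divergence was used for variable-length homophonic codes in [9].
* The tail estimate for $T_\epsilon$ is Hoeffding's [10].

## 3. The proof

The lemma holds for any pmf $q$ on a finite set.

**Lemma 2.** *Suppose that $0<a\le q(x)\le b$ for all $x\in S$, and that $Kb<q(S)$. For every greedy partition $S_1,\dots,S_K$ of $S$ and every $M$, there is an encoder with $f(w,u)\in S_w$ and*
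$$\frac{P(x)}{q(x)}\le\frac1{q(S)-Kb}+\frac1{KMa}\qquad\text{for all }x\in S. \tag{2}$$

*Proof.* Lay the strings of each bin end to end in their order of insertion, starting at $0$. The string $x$ occupies an interval $[y,y+q(x))$, where $y$ is the load of its bin just before $x$ was inserted.

Let $t$ be the smallest final load. Every interval starts at a load that was then the smallest, so it starts at or before $t$. Hence every final load is at most $t+b$. Summing over the bins gives
$$Kt\ge q(S)-Kb>0 .$$

Every bin covers $[0,t)$, so we may define
$$f(w,u)=\text{the string of bin $w$ whose interval contains the point } ut/M .$$
A string $x\in S$ lies in only one bin, and its interval contains at most $Mq(x)/t+1$ points of a grid of spacing $t/M$. Each pair $(w,u)$ has probability $1/(KM)$, so
$$P(x)\le\frac{q(x)}{Kt}+\frac1{KM}.$$
Divide by $q(x)\ge a$. ∎

*Proof of Theorem 1.* We apply the lemma to $S=T_\epsilon$. Since $-\log q(x)=\sum_i N_i(x)\log\frac1{Q(i)}$, the definition of $T_\epsilon$ lets us take
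$$a=2^{-n(1+\epsilon)H},\qquad b=2^{-n(1-\epsilon)H}.$$
We have $2^{nR}\le K\le2\cdot2^{nR}$ and $M\ge2^{2n(\epsilon H+\gamma)}$, so
$$Kb\le2\cdot2^{-n\gamma},\qquad \frac1{KMa}\le2^{-n\gamma}. \tag{3}$$

Next comes the usual tail estimate. Fix a letter $i$, and put $p=Q(i)$ and $\psi(\lambda)=\ln(1-p+pe^\lambda)-p\lambda$. Then $\psi(0)=\psi'(0)=0$ and $\psi''=v(1-v)\le\frac14$, where $v=pe^\lambda/(1-p+pe^\lambda)$. Thus, under $q$,
$$\mathbb E\,e^{\lambda(N_i-np)}=e^{n\psi(\lambda)}\le e^{n\lambda^2/8}.$$
Markov's inequality with $\lambda=\pm4\epsilon p$ gives $\Pr[\,|N_i-np|>\epsilon np\,]\le2e^{-2np^2\epsilon^2}$. Summing over the letters,
$$1-q(T_\epsilon)\le2|\mathcal A|\,e^{-2n\mu^2\epsilon^2}. \tag{4}$$

Put $s=1-q(T_\epsilon)+Kb$ and $r=1/(KMa)$. By (3) and (4), $s+r\le\delta\le\frac12$. In particular $Kb<q(T_\epsilon)$, so Lemma 2 gives
$$\frac{P(x)}{q(x)}\le\frac1{1-s}+r\le1+2s+r\le1+2\delta\qquad(x\in T_\epsilon).$$
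Outside $T_\epsilon$ we have $P(x)=0$. This proves (1), and so $D(P\|q)\le\log(1+2\delta)\le3\delta$. The encoder is invertible because the bins are disjoint. ∎

## 4. Two remarks on the strength of the statement

Nothing in this section is used in the proof above.

### 4.1. The bound also covers the samplers of [1]

For fixed bins, let $P_w$ be the output law given the message $w$. Since the bins are disjoint,
$$D(P\|q)=\frac1K\sum_{w=1}^K\Big[D\big(P_w\,\big\|\,q(\cdot\mid S_w)\big)-\log\big(Kq(S_w)\big)\Big].$$
Only the first term in the bracket depends on the sampler. The idealized generator of [1] makes it zero. The resolution code of [1] minimizes it among all pmfs whose values are multiples of $1/M$ [2, Proposition 3], and our $P_w$ is one such pmf. Hence $D(P\|q)\le3\delta$ also holds with either sampler of [1].

### 4.2. A fixed exponent requires a fixed gap in both rates

**Proposition 3.** *Let $Q$ be non-uniform and let $c>0$. If a sequence of invertible encoders satisfies $D(P\|q)\le2^{-cn}$ for all large $n$, then*
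$$\limsup_{n\to\infty} R_{\rm info}<H\qquad\text{and}\qquad\liminf_{n\to\infty} R_{\rm rng}>0 .$$

*Proof.* We use two textbook facts [11, Lemma 11.6.1 and Theorem 11.1.4]. The first is Pinsker's inequality, $D(P\|q)\ge\|P-q\|_1^2/(2\ln2)$. The second is that the strings with a given empirical pmf $V_n$ have total $q$-probability at least $(n+1)^{-|\mathcal A|}2^{-nD(V_n\|Q)}$.

For an invertible encoder, each $P(x)$ is either $0$ or lies in $[\frac1{KM},\frac1K]$. Therefore $|P(x)-q(x)|\ge q(x)/2$ on the set
$$E_n=\Big\{x:\ q(x)\ge\frac2K\ \text{ or }\ q(x)\le\frac1{2KM}\Big\}.$$
Pinsker's inequality now gives $q(E_n)\le3\cdot2^{-cn/2}$ for large $n$.

For a pmf $V$ on $\mathcal A$, put $h(V)=\sum_iV(i)\log\frac1{Q(i)}$. Suppose $D(V\|Q)<c/2$, and choose empirical pmfs $V_n\to V$. By the second fact, for large $n$ some string $x$ with empirical pmf $V_n$ lies outside $E_n$. Since $q(x)=2^{-nh(V_n)}$, this means
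$$\log K-1<n\,h(V_n)<\log(KM)+1.$$
Consequently
$$\limsup R_{\rm info}\le h(V)\le\liminf\,(R_{\rm info}+R_{\rm rng}).$$

The function $h$ is affine, and it is non-constant because $Q$ is non-uniform. Also, $Q$ is an interior point of the simplex and $h(Q)=H$. So $h$ takes values $h_-<H<h_+$ on the neighbourhood $\{V:D(V\|Q)<c/2\}$ of $Q$. It follows that $\limsup R_{\rm info}\le h_-<H$ and $\liminf R_{\rm rng}\ge h_+-h_->0$. ∎
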